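# Exact balance coefficient and universality of the spectrum of isolated three-body resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of an isolated three-body resonance at finite scattering length depends on a universal function, the balance coefficient, which has so far been computed numerically. It is expressed here through two factorially convergent series with an elementary kernel, for bound and quasi-bound states and without an upper limit on the scaling exponent. Its slope at unitarity and its value at the three-particle threshold follow in closed form. For separable finite-range interactions, the universal spectrum is then proved up to and including its first non-analytic term.

## I. INTRODUCTION

Three particles with resonant s-wave interactions obey the Skorniakov–Ter-Martirosian (STM) equation [1]. Their short-distance behavior is governed by a scaling exponent $s$. When $s$ is imaginary, the Efimov effect occurs [2]. When it is real, a shallow trimer at unitarity requires a tuning of the short-range forces, which gives an isolated three-body resonance (ITBR) [3–5]. For a scattering length $a>0$, regular Kartavtsev–Malykh (KM) trimers may also exist [6]. For $s<1$, spectra with a three-body parameter have been computed in Refs. [7,8].

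Pricoupenko [9] obtained the ITBR spectrum at finite $a$ in terms of a balance coefficient $r(\tau)$. Here $\tau=1/(qa)$ and $q$ is the binding wavenumber. That work leaves two problems open. First, an analytical expression for $r$ is known only at $\tau=0$, and the numerical method loses its accuracy for $s>3/2$. Second, the spectrum is derived from a postulated three-body boundary condition, and its universality is tested numerically on a separable potential.

Several earlier ideas are used below. The reduction of the zero-range problem to a three-term recurrence by the Kontorovich–Lebedev transform is due to Gasaneo, Ovchinnikov and Macek [10]. Zero-energy problems with an Efimov effect have been solved through difference equations [10–12]. The first order in $1/a$ is known for Efimov trimers [13] and for the spectral function of three neutrons [14]. Reference [15] expands the Efimov function near threshold, under matching assumptions. Rigorous threshold laws for finite-range forces were obtained in Ref. [16] when a single pair is resonant.

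The results of this paper are the following:

*i)* an exact expression for $r(\tau)$ in the whole cut plane of $\tau$, Eq. (9);

*ii)* explicit formulas for its slope and curvature at unitarity, and for the constant that fixes the endpoint of the spectrum, Eqs. (16) and (18);

*iii)* a proof of the universal law for separable finite-range potentials, Eq. (22). It includes the higher-order terms needed when $s>3/2$, and its coefficients are zero-energy properties of the model rather than fit parameters.

## II. CONTACT MODEL

The systems are those of Ref. [9]: two identical fermions ($S=-1$) or bosons ($S=1$) of mass $M$ with an impurity of mass $m$, or three identical bosons ($S=2$). Let $\sin\theta=M/(M+m)$ and $b=1/a$. The units are such that $E=-q^2$, and $\kappa=(q^2+|b|^2)^{1/2}$.

In the sector of angular momentum $\ell$, let $f(k)=k^2\langle k|\mathcal A_\ell\rangle$, where $\mathcal A_\ell$ is the spectator amplitude. With $\omega=\sqrt{k^2+q^2}$, the STM equation reads

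$$
Tf\equiv\frac{\omega-b}{k}f(k)-\int_0^\infty\frac{dk'}{k'}\,\mathcal K_q(k,k')f(k')=0,\qquad 
\mathcal K_q=\frac g\pi\,Q_\ell\!\left(\frac{k^2+k'^2+q^2\cos^2\theta}{2kk'\sin\theta}\right), \tag{1}
$$

where $g=2S(-1)^\ell/\sin2\theta$. The operator $T$ is symmetric for $\langle f,f'\rangle=\int ff'\,dk/k$.

For $|\mathrm{Re}\,\nu|<\ell+1$, define the even function $\lambda$ by $(1-\mathcal K_0)k^\nu=\lambda(\nu)k^\nu$. Three assumptions are made throughout.

- The exchange is attractive, $g>0$. Otherwise $s\ge\ell+1$, and the integral in Eq. (1) diverges on the resonant solution.
- There is no Efimov effect, $\lambda(0)>0$. Then $s$ is the only zero of $\lambda$ in $(0,\ell+1)$, and $\lambda'(s)<0$.
- The number $2s$ is not an integer, which excludes logarithmic terms.

Let $\tau\notin[1,\infty)$ differ from the KM values. Appendix A shows that Eq. (1) has a unique solution which is regular at the origin and behaves as $k^s$ at large $k$. With $J=\lfloor 2s\rfloor$ and some $\delta>0$,

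$$
f=\sum_{j=0}^{J}d_j\kappa^jk^{s-j}-\frac{\Gamma(1+\ell+s)}{\Gamma(1+\ell-s)}\,\Sigma(q,b)\,k^{-s}+O(k^{-s-\delta}),\qquad d_0=1. \tag{2}
$$

The balance coefficient of Ref. [9] is defined by $\Sigma=q^{2s}r(\tau)$. At unitarity it equals $r_0=\pi4^{-s}/[s\Gamma(s)^2\sin\pi s]$.

All the results involve one elementary function, the hyperangular solution

$$
\varphi_\nu(\xi)\propto\cos^{\ell+1}\!\xi\,\Big(\frac1{\cos\xi}\frac{d}{d\xi}\Big)^{\ell+1}\cos\!\Big[\nu\Big(\frac\pi2-\xi\Big)\Big],\qquad\varphi_\nu(0)=1. \tag{3}
$$

It solves $-\varphi''+\ell(\ell+1)\varphi/\cos^2\xi=\nu^2\varphi$ and vanishes at $\xi=\pi/2$. One also needs

$$
\Lambda_0(\nu)=-\varphi_\nu'(0),\qquad\Lambda(\nu)=\Lambda_0(\nu)-g\,\varphi_\nu(\tfrac\pi2-\theta),\qquad X(\nu)=\frac{\nu}{\Lambda(\nu)}. \tag{4}
$$

It is shown below that $\lambda=\Lambda/\Lambda_0$. For $\ell=1$,

$$
\varphi_\nu(\tfrac\pi2-y)=\frac{\nu\cos\nu y-\cot y\,\sin\nu y}{\nu\cos(\pi\nu/2)},\qquad \Lambda_0=\frac{1-\nu^2}{\nu}\tan\frac{\pi\nu}2 .
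$$

## III. EXACT BALANCE COEFFICIENT

### A. Result

Set $\tau=\sin\xi$, $x=\cos\pi\nu$ and $x'=\cos\pi\nu'$. Define the kernel and the positive weight

$$
H_0(\nu,\nu')=\frac{x'\varphi_\nu(\xi)\varphi_{\nu'}(-\xi)-x\,\varphi_\nu(-\xi)\varphi_{\nu'}(\xi)}{(x'^2-x^2)\cos\xi}, \tag{5}
$$

$$
\varrho(\mu)=\mu\sinh(\pi\mu)\Big[\frac1{\Lambda(i\mu)}-\frac1{\Lambda_0(i\mu)}\Big]. \tag{6}
$$

At $\nu=\nu'$, Eq. (5) is understood as a limit. The two series are

$$
\begin{aligned}
\mathcal D&=\sum_{n\ge0}\frac{(-\tau)^n}{n!}\int_0^\infty\prod_{j=1}^n\varrho(\mu_j)d\mu_j\;\det\big[H_0(i\mu_j,i\mu_l)\big],\\
\mathcal N(\nu,\nu')&=\sum_{n\ge0}\frac{(-\tau)^n}{n!}\int_0^\infty\prod_{j=1}^n\varrho(\mu_j)d\mu_j\;\det\begin{bmatrix}H_0(\nu,\nu')&H_0(\nu,i\mu_l)\\H_0(i\mu_j,\nu')&H_0(i\mu_j,i\mu_l)\end{bmatrix}.
\end{aligned} \tag{7}
$$

They converge factorially for all $\tau\notin[1,\infty)$ and $|\mathrm{Re}\,\nu|,|\mathrm{Re}\,\nu'|<1$. The zeros of $\mathcal D$ are exactly the KM values of $\tau$. The function $\mathcal R=\mathcal N/\mathcal D-1/(x+x')$ is regular at $x+x'=0$.

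Finally, write $s=N+\sigma$ with $N=\lfloor s\rfloor$, and define polynomials in $\tau$ by

$$
y_{-1}=0,\qquad y_0=1,\qquad y_n(\nu)=y_{n-2}(\nu)+2\tau X(\nu-n)\,y_{n-1}(\nu). \tag{8}
$$

**The balance coefficient is**

$$
\boxed{\;r(\tau)=r_0\Big[1+\frac{2\pi s\sin\pi s}{\Lambda'(s)}\,\tau\,h_s(\tau)\Big].\;} \tag{9}
$$

For $s<1$, $h_s=\mathcal N(s,s)/\mathcal D$. For any $s$,

$$
h_s=\frac{y_N^2-y_{N-1}^2}{2\cos\pi\sigma}+\frac{y_N\dot y_{N-1}-\dot y_Ny_{N-1}}{\pi\sin\pi\sigma}+\sum_{j,l=0}^1y_{N-j}\,y_{N-l}\,\mathcal R(\sigma-j,\sigma-l). \tag{10}
$$

Here the $y_n$ and their derivatives $\dot y_n=\partial_\nu y_n$ are taken at $\nu=s$. The rest of this section proves these statements.

### B. Bessel basis

Take $q=1$, $k=z$ and $\phi=f/z^2$, and use the product $(\phi,\phi')=\int z^2\phi\phi'dz$. Equation (1) becomes $\mathcal L\phi=\tau\phi$. Since $0<\mathcal K_1\le\mathcal K_0$, Schur's test gives $\lambda(0)\,\omega\le\mathcal L\le[2-\lambda(0)]\,\omega$. Hence $\mathcal L$ defines a positive self-adjoint operator, whose eigenstates with $\tau<1$ are the KM states.

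Introduce

$$
\phi_\nu(z)=\frac{2}{\pi^{3/2}}\int_0^\infty K_\nu(\rho)\,j_\ell(z\rho)\,\rho\,d\rho,\qquad\psi_\nu=\frac{\phi_{\nu+1}-\phi_{\nu-1}}{2\nu}.
$$

The function $\psi_\nu$ is the same transform of $K_\nu/\rho$. These functions satisfy

$$
(\phi_\nu,\phi_{\nu'})=\frac1{x+x'},\qquad\mathcal L\phi_\nu=\Lambda(\nu)\psi_\nu. \tag{11}
$$

The first identity holds for $|\mathrm{Re}\,\nu|+|\mathrm{Re}\,\nu'|<1$. It follows from Parseval's formula and $\int_0^\infty K_\nu K_{\nu'}d\rho=\pi^2/[2(x+x')]$.

The second identity expresses Efimov's separability [2,10]. Let the Jacobi lengths be $\rho_1=\rho\sin\xi$ and $\rho_2=\rho\cos\xi$. For imaginary $\nu$, the Faddeev component generated by the amplitude $K_\nu(\rho_2)P_\ell/\rho_2$ is $K_\nu(\rho)\varphi_\nu(\xi)P_\ell/(\rho_1\rho_2)$. As $\rho_1\to0$, the exchanged components are evaluated at $\xi=\pi/2-\theta$, with the sign $(-1)^\ell$. The sum of all the components then behaves as

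$$
\frac{K_\nu(\rho_2)}{\rho_2}P_\ell\Big[\frac1{\rho_1}-\frac{\Lambda(\nu)}{\rho_2}\Big].
$$

This is the identity, and it extends analytically to $|\mathrm{Re}\,\nu|<\ell+1$. Without the exchange term it reads $\omega\phi_\nu=\Lambda_0\psi_\nu$. Comparing the two at large $z$ gives $\Lambda=\Lambda_0\lambda$.

The Kontorovich–Lebedev inversion formula now yields

$$
\mathcal L^{-1}=\int_0^\infty d\mu\,\frac{\mu\sinh\pi\mu}{\Lambda(i\mu)}|\phi_{i\mu})(\phi_{i\mu}|,\qquad
\mathcal L^{-1}-\omega^{-1}=\int_0^\infty d\mu\,\varrho(\mu)\,|\phi_{i\mu})(\phi_{i\mu}|. \tag{12}
$$

### C. Convergent series for the resolvent

For $|\mathrm{Re}\,\nu|,|\mathrm{Re}\,\nu'|<1$, define

$$
H(\nu,\nu')=\frac1{x+x'}+\tau\big(\phi_\nu,(\mathcal L-\tau)^{-1}\phi_{\nu'}\big).
$$

The last term is analytic in $\nu$ and $\nu'$, because $\omega^{-1/2}\phi_\nu$ is square integrable. When $\mathcal L$ is replaced by $\omega$, this function equals $H_0$ of Eq. (5), as shown in Appendix B.

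The difference $\mathcal L^{-1}-\omega^{-1}$ is a positive operator. Its trace is

$$
t=\int_0^\infty\frac{\varrho(\mu)\,d\mu}{2\cosh\pi\mu},
$$

which is finite because $\varphi_{i\mu}(\pi/2-\theta)$ decays exponentially.

For $|\mathrm{Re}\,\nu|,|\mathrm{Re}\,\nu'|<1/2$, one has $H=(\phi_\nu,(1-\tau\mathcal L^{-1})^{-1}\phi_{\nu'})$. The resolvent identity and Eq. (12) then give

$$
H(\nu,\nu')=H_0(\nu,\nu')+\tau\int_0^\infty H_0(\nu,i\mu)\,\varrho(\mu)\,H(i\mu,\nu')\,d\mu .
$$

The operator in this equation, including the factor $\tau$, has a trace norm of at most

$$
\zeta=|\tau|\,t\,\sup_{\omega\ge1}\Big|\frac{\omega}{\omega-\tau}\Big| .
$$

Fredholm's formulas [17] therefore give $H=\mathcal N/\mathcal D$. The determinant $\mathcal D$ vanishes precisely when $1-\tau\mathcal L^{-1}$ is not invertible.

The term of order $n$ in $\mathcal D$ is bounded by $\zeta^n/n!$. The term of order $n+1$ in $\mathcal N$ is $O[(e\zeta/n)^n]$. Both the formula and these bounds extend to real parts in $(-1,1)$. Indeed $\phi_\nu/\omega$ is square integrable there, so that $\varrho^{1/2}H_0(\nu,i\mu)$ is square integrable in $\mu$.

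### D. From the resolvent to the balance coefficient

The resonant solution is too singular to be inserted directly in the resolvent. Its singular part is first removed by a finite sum. With $y_n=y_n(s)$ and $y_{-2}=0$, let

$$
U=\sum_{n=0}^N(y_n-y_{n-2})\,\phi_{s-n},\qquad\mathcal J=y_N\phi_\sigma+y_{N-1}\phi_{\sigma-1}.
$$

One has $\mathcal L\phi_s=0$. For $n\ge1$, Eqs. (8) and (11) give

$$
\mathcal L\,(y_n-y_{n-2})\phi_{s-n}=\tau y_{n-1}(\phi_{s-n+1}-\phi_{s-n-1}).
$$

Summing over $n$ gives $(\mathcal L-\tau)U=-\tau\mathcal J$. The resonant solution, normalized as $\phi_s$ at large $z$, is thus

$$
\phi=U+\delta\phi,\qquad\delta\phi=\tau(\mathcal L-\tau)^{-1}\mathcal J. \tag{13}
$$

By Appendix A, $z^2\delta\phi=O(z^{-\epsilon})$ for some $\epsilon>0$.

Products that diverge at large $z$ are now taken as finite parts: each power is integrated with the rule $\int_1^\infty z^{p-1}dz=-1/p$. By Eq. (2), $h(\nu)=(\phi_\nu,\phi)$ is then meromorphic for $|\mathrm{Re}\,\nu|<s+1+\delta$. The first identity in Eq. (11) holds for generic indices by analytic continuation.

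Since $1/(x+x')$ has period 2 in each index, one has $(\psi_\nu,U)=0$ and $(\phi_\nu,U)=(\phi_\nu,\mathcal J)$. For $|\mathrm{Re}\,\nu|<\epsilon$, the integrals in

$$
(\mathcal L\phi_\nu,\delta\phi)=(\phi_\nu,\mathcal L\delta\phi)=\tau(\phi_\nu,\mathcal J+\delta\phi)
$$

converge absolutely. By continuation, for $|\mathrm{Re}\,\nu|<s+\delta$,

$$
\Lambda(\nu)\,(\psi_\nu,\phi)=\tau h(\nu),\qquad\text{that is,}\qquad h(\nu+1)-h(\nu-1)=2\tau X(\nu)h(\nu). \tag{14}
$$

The coefficient $r$ is read from the pole of $(\psi_\nu,\phi)$ at $\nu=s$. The transform of $\rho^\gamma$ is $2\pi^{-3/2}C_\gamma z^{-\gamma-2}$, where

$$
C_\gamma=\sqrt\pi\,2^\gamma\,\frac{\Gamma(\frac{\ell+2+\gamma}2)}{\Gamma(\frac{\ell+1-\gamma}2)},\qquad C_\gamma C_{-1-\gamma}=\frac\pi2,\qquad\frac{C_s}{C_{-s}}=\frac{\Gamma(1+\ell+s)}{\Gamma(1+\ell-s)}.
$$

Apart from the common factor $\pi^{-3/2}2^s\Gamma(s)$, the relevant terms at large $z$ and $\nu\to s$ are

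$$
\phi:\ \ C_{-s}z^{s-2}-r\,C_sz^{-s-2},\qquad\qquad\psi_\nu:\ \ C_{-s-1}z^{\nu-1}-r_0\,C_{s-1}z^{-\nu-1}.
$$

As $2s$ is not an integer, only the two crossed products have a pole at $\nu=s$. The residue is

$$
\frac{4^s\Gamma(s)^2}{2\pi^2}(r-r_0)=\frac{r/r_0-1}{2\pi s\sin\pi s}.
$$

Letting $\nu\to s$ in Eq. (14) gives Eq. (9) with $h_s=h(s)$.

It remains to evaluate $h(s)$. Iterating Eq. (14) gives $h(\nu)=y_N(\nu)h(\nu-N)+y_{N-1}(\nu)h(\nu-N-1)$. For $|\mathrm{Re}\,\nu|<1$, Eq. (13) gives $h(\nu)=y_NH(\nu,\sigma)+y_{N-1}H(\nu,\sigma-1)$. Hence

$$
h(s)=\lim_{\nu\to s}\sum_{j,l=0}^1y_{N-j}(\nu)\,y_{N-l}(s)\,H(\nu-N-j,\sigma-l).
$$

Insert $H=1/(x+x')+\mathcal R$. The poles of the two terms with $j\ne l$ cancel and leave the derivatives in Eq. (10). This completes the proof.

## IV. UNIVERSAL SPECTRUM

In the contact model of Ref. [9], the spectrum is given by

$$
\frac1{a_s^\star}-q^2R_s^\star=\frac{s\Gamma(s)^2}{\pi R}\,(2qR)^{2s}\,r(\tau), \tag{15}
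$$

where $a_s^\star$ and $R_s^\star$ are known functions of $a$ and of the three-body parameters, which include the length $R$. With Eq. (9), every term of this law is explicit.

Near unitarity, Eqs. (9), (10) and (12) give

$$
\frac r{r_0}=1+\frac{\pi s\tan\pi s}{\Lambda'(s)}\,\tau+\frac{s\,\tau^2}{\Lambda'(s)}\Bigg[\int_0^\infty\frac{2\pi\sin(\pi s)\,\mu\sinh(\pi\mu)\,d\mu}{\Lambda(i\mu)(\cosh\pi\mu+\cos\pi s)^2}+4\!\!\sum_{\substack{0<n<s\\ n\ \rm odd}}\!\!X'(s-n)\Bigg]+O(\tau^3). \tag{16}
$$

At the three-particle threshold,

$$
r(\tau)\sim B(-\tau)^{2s}\qquad(|\tau|\to\infty,\ \mathrm{Re}\,\tau\le0). \tag{17}
$$

The constant $B$ was obtained numerically in Ref. [9]. Appendix C gives

$$
B=\frac{\pi\,\Gamma(1+\ell-s)}{\Gamma(1+\ell+s)\,|\lambda'(s)|\sin2\pi s}\;\prod_{n=1}^N\frac1{\lambda(s-n)^2}\;\exp\int_0^\infty\frac{2\sin(2\pi s)\,\ln\lambda(i\mu)}{\cosh2\pi\mu-\cos2\pi s}\,d\mu . \tag{18}
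$$

Equation (9) also covers positive energies $E=k^2$, where $q=-ik$ and $\tau=i/(ka)$. The width of a narrow quasi-bound state of the contact model is proportional to

$$
\mathcal I=-\mathrm{Im}\big[(-ik)^{2s}\,r(i/ka)\big].
$$

This extends the width of Ref. [9], which is restricted to $k|a|\gg1$, to all values of $ka$. For $k|a|\gg1$, Eq. (16) gives

$$
\mathcal I\simeq k^{2s}r_0\sin(\pi s)\Big[1+\frac{\pi s}{|\Lambda'(s)|\,ka}\Big]. \tag{19}
$$

For $k\to0$ and $a>0$, $\mathcal I$ tends to the positive value $B\sin(2\pi s)\,a^{-2s}$, which describes the decay into a particle and a dimer.

Two checks can be made by hand.

- For equal-mass fermions with $\ell=1$, one has $s=1.77272$, and Eq. (4) gives $\Lambda'(s)=-2.1081$. The coefficient in Eq. (19) is then $2.6418$. Conformal perturbation theory gives $2.64179$ [14].
- The slope in Eq. (16) and the constant $-B$ are derived independently, but they must have the same pole at $s=1/2$. They do, because $\Lambda_0(1/2)=\ell+1/2$.

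## V. UNIVERSALITY IN A FINITE-RANGE MODEL

### A. Separable interactions

Each resonant pair now interacts through a potential proportional to $|\chi\rangle\langle\chi|$, whose strength sets $a$. The form factor $\chi(p)$ is a real smooth function of $p^2$ with $\chi(0)=1$, and it decreases rapidly together with its derivatives. It depends smoothly on a parameter $\alpha$. The reference model of Ref. [9], $\chi=(1+\alpha p^2)e^{-p^2/2}$ in units of the range, is an example.

The trimers are the solutions of the STM-like equation [9]

$$
T^{\rm ref}f\equiv\frac{D(\omega)-b}{k}f-\mathcal K^{\rm ref}_qf=0,\qquad D(\omega)=\frac2\pi\int_0^\infty\frac{\omega^2\chi(p)^2}{p^2+\omega^2}\,dp, \tag{20}
$$

$$
\mathcal K_q^{\rm ref}(k,k')=\frac{Skk'}{\pi\cos\theta}\int_{-1}^1\frac{P_\ell(u)\,\chi(p_1)\chi(p_2)\,du}{k^2+k'^2+2kk'u\sin\theta+q^2\cos^2\theta}. \tag{21}
$$

Here $u=\hat{\mathbf k}\cdot\hat{\mathbf k}'$, $p_1=|\mathbf k'+\mathbf k\sin\theta|/\cos\theta$ and $p_2=|\mathbf k+\mathbf k'\sin\theta|/\cos\theta$.

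An ITBR is assumed to be at threshold for $\alpha=\alpha_c$. This means that the bounded solutions of Eq. (20) at $q=b=0$ are the multiples of one real function $f_0$. Such values of $\alpha_c$ were located numerically in Ref. [9].

Choose a real smooth function $v$ with compact support in $(0,\infty)$ and $\langle v,f_0\rangle=1$. Set

$$
\mathcal M=T^{\rm ref}+|v\rangle\langle v|,\qquad F(q,b,\alpha)=1-\langle v,\mathcal M^{-1}v\rangle .
$$

Whenever $\mathcal M$ is invertible, Eq. (20) has a nonzero solution if and only if $F=0$.

### B. The equation of the spectrum

Let $\Omega$ be a compact set of directions of the real vector $(q,b)$, with $q\ge0$ and $b<q$, that contains no KM direction. The direction $q=0$, $b<0$ is allowed.

**For $\kappa$ and $|\alpha-\alpha_c|$ small and directions in $\Omega$, the operator $\mathcal M$ is invertible and**

$$
\boxed{\;F=\sum_{j+2n<2s}F_{jn}(\alpha)\,\frac{q^{2n}}{a^j}+\mathcal C(\alpha)\,q^{2s}r(\tau)+o(\kappa^{2s}).\;} \tag{22}
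$$

The remainder is uniform on $\Omega$ as $\kappa\to0$ and $\alpha\to\alpha_c$. At $q=0$, the product $q^{2s}r$ stands for $B|a|^{-2s}$. The proof is in Appendix D.

The coefficients are continuous in $\alpha$, and the detuning $F_{00}$ vanishes at $\alpha_c$. The zero-energy state behaves as $f_0\simeq c\,k^s$ at small $k$, and

$$
\mathcal C=c^2|\lambda'(s)|\frac{\Gamma(1+\ell+s)}{\Gamma(1+\ell-s)},\qquad F_{10}=-\langle f_0,f_0/k\rangle,\qquad F_{01}=\langle f_0,\partial_{q^2}T^{\rm ref}f_0\rangle .
$$

The coefficient $F_{10}$ is present for $s>1/2$ and is negative. The coefficient $F_{01}$ is present for $s>1$. It is positive, being proportional to the squared norm of the zero-energy three-body wavefunction.

### C. Consequences

Assume $c\neq0$, so that the resonance couples to the lowest hyperangular channel. Let $q_{\rm u}$ be the binding wavenumber at unitarity, and let $a^-$ be the scattering length at which the trimer meets the three-particle continuum.

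For $s<1/2$, the polynomial in Eq. (22) reduces to $F_{00}$. Equation (9) shows that $r\ge r_0>0$ for $\tau\le0$, since $h_s=(\phi_s,\mathcal L(\mathcal L-\tau)^{-1}\phi_s)>0$ there. For a small negative detuning, $F$ therefore changes sign along each direction with $a<0$. As $F_{00}\to0^-$, the whole branch converges to a curve that is independent of the form factor:

$$
\Big(\frac q{q_{\rm u}}\Big)^{2s}\,\frac{r(\tau)}{r_0}=1,\qquad\qquad q_{\rm u}a^-=-\Big(\frac B{r_0}\Big)^{1/(2s)}. \tag{23}
$$

The same law holds for $a>0$ in the directions of $\Omega$ where $r>0$.

For $1/2<s<1$, the spectrum obeys $F_{00}+F_{10}/a+\mathcal Cq^{2s}r(\tau)=o(\kappa^{2s})$. For $1<s<3/2$, the terms $F_{01}q^2$ and $F_{20}/a^2$ are added. Equation (22) has then the structure of Eq. (15), which is thus established for this class of interactions without a three-body boundary condition.

For $s>3/2$, Ref. [9] keeps only terms up to second order and drops $r$. Equation (22) supplies the further terms $q^2/a$, $1/a^3,\dots$ and the non-analytic term. It also shows that no other term, and in particular no non-analytic effective-range term, occurs up to order $\kappa^{2s}$.

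## VI. CONCLUSIONS

The balance coefficient is now known exactly at all scattering lengths, as a ratio of convergent series. The spectrum that it determines is the true low-energy spectrum of separable finite-range models.

The cases of repulsive exchange and of integer $2s$ have not been treated. Equation (22) concerns bound states away from the dimer threshold and from the KM directions. Its extension to local potentials and to quasi-bound states remains open.

## Appendix A: The resonant solution of the contact model

Let $\mathcal X_\gamma$ be the space with norm $\sup_kk^{-\gamma}|f(k)|$. Let $k_<$ and $k_>$ be the smaller and the larger of $k$ and $k'$. The letter $C$ denotes a constant.

**Scale-invariant operator.** Since $\mathcal K_0>0$, one has $|1-\lambda(\nu)|<1$ for $|\mathrm{Re}\,\nu|\le s$, except at $\nu=\pm s$. Moreover $1-\lambda$ decays exponentially along vertical lines, because $\mathcal K_0$ is analytic in a strip of the variable $\ln(k/k')$. One can thus fix $\delta>0$ with

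$$
2\delta<\min(1,\ \ell+1-s,\ J+1-2s),
$$

such that $\pm s$ are the only zeros of $\lambda$ for $|\mathrm{Re}\,\nu|\le s+2\delta$.

For $|\gamma|<s$, the norm of $\mathcal K_0$ on $\mathcal X_\gamma$ is $1-\lambda(\gamma)<1$, so $T_0=1-\mathcal K_0$ is invertible. Shifting the Mellin contour past $\pm s$ shows that $T_0^{-1}-1$ has the kernel

$$
\frac{(k_</k_>)^s}{|\lambda'(s)|}+O\big[(k_</k_>)^{s+2\delta}\big].
$$

Consequently, if $f\in\mathcal X_\gamma$ with $|\gamma|<s$ and $T_0f=w$, then

$$
\begin{aligned}
&w\in\mathcal X_{\gamma'},\ |\gamma'|<s&&\Rightarrow\quad f\in\mathcal X_{\gamma'},\\
&w\in\mathcal X_{\pm(s+\delta)}&&\Rightarrow\quad f=\frac{\langle k^{\mp s},w\rangle}{|\lambda'(s)|}\,k^{\pm s}+O(k^{\pm(s+\delta)}).
\end{aligned} \tag{A1}
$$

**Expansion in $\kappa$.** At a fixed direction of $(q,b)$, expand $T=\sum_n\kappa^nT_n$. Since $Q_\ell(t)\propto t^{-\ell-1}$ at large $t$, the diagonal part and the kernel of $\kappa^nT_n$ are bounded respectively by

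$$
C(\kappa/k)^n\qquad\text{and}\qquad C(\kappa/k_>)^n(k_</k_>)^{\ell+1}. \tag{A2}
$$

For $k\ge\kappa$, the Taylor remainder after order $n-1$ obeys the same bounds. For $T-T_0$, they hold at all $k$ with $n=1$. Thus $T-T_0$ maps $\mathcal X_\gamma$ into $\mathcal X_{\gamma-1}$.

**Existence and uniqueness.** Write Eq. (1) as $f=\mathcal Bf$, with $\mathcal B=k(\omega-b)^{-1}\mathcal K_q$, and let $|\gamma|<s$. For $\mathrm{Re}\,b\le0$, the norm of $\mathcal B$ on $\mathcal X_\gamma$ is at most $1-\lambda(\gamma)<1$.

In general, $\mathcal B$ differs by a compact operator from the contraction $\eta(k)\mathcal K_0$, where $\eta$ is a smooth step that equals 1 at large $k$. Indeed, the difference has a continuous kernel whose weighted row sums vanish at $k\to0$ and $k\to\infty$. The Fredholm alternative therefore applies.

A null vector of $1-\mathcal B$ satisfies $T_0f=-(T-T_0)f$. Iterating Eq. (A1) gives $f=O(k^{-s})$ at infinity. Iterating $f=\mathcal Bf$ gives $f=O(k^{\ell+2})$ at the origin. Such a function has finite energy and is a KM state.

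Away from the KM values, $1-\mathcal B$ is thus invertible. This gives the bound on $\delta\phi$ used in Sec. III D. It also shows that, for $\max(0,s-1)<\gamma<s$,

$$
f=k^s+(1-\mathcal B)^{-1}(\mathcal B-1)k^s \tag{A3}
$$

is the only solution with $f-k^s\in\mathcal X_\gamma$.

**Large-$k$ behavior.** Define the $d_j$ by $\sum_{n=0}^jT_n\,d_{j-n}k^{s-j+n}=0$. This is possible because $\lambda(s-j)\ne0$ for $1\le j\le J$. With $\Theta$ the unit step, set

$$
\tilde f=\Theta(k-\kappa)\sum_{j\le J}d_j\kappa^jk^{s-j}.
$$

For $k>\kappa$, the terms of order up to $J$ cancel in $T\tilde f$. By Eq. (A2), the Taylor remainders contribute $O(\kappa^{J+1}k^{s-J-1})$, and the removal of the region $k'<\kappa$ contributes $O[\kappa^s(\kappa/k)^{\ell+1}]$. For $k<\kappa$, only the kernel acts. Hence

$$
|T\tilde f|\le C\kappa^s\min\big[(k/\kappa)^{\ell+1},\,(\kappa/k)^{s+2\delta}\big]. \tag{A4}
$$

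The difference $\Delta=f-\tilde f$ satisfies $T_0\Delta=w$, with $w=-T\tilde f-(T-T_0)\Delta$. Iterating Eq. (A1) gives

$$
\Delta=-\beta k^{-s}+O(k^{-s-\delta}),\qquad\beta|\lambda'(s)|=-\langle k^s,w\rangle ,
$$

which proves Eq. (2). Since $T_0k^s=0$ and $Tf=0$,

$$
\langle k^s,(T-T_0)\Delta\rangle=\langle T(k^s-f),\Delta\rangle=-\langle k^s-f,T\tilde f\rangle ,
$$

where all the integrals converge absolutely. It follows that

$$
\langle f,T\tilde f\rangle=|\lambda'(s)|\,\beta=|\lambda'(s)|\,\frac{\Gamma(1+\ell+s)}{\Gamma(1+\ell-s)}\,\Sigma(q,b). \tag{A5}
$$

For $\kappa=1$ and $\mathrm{Re}\,b\le0$, the Neumann series in Eq. (A3) converges uniformly, including at $q=0$. Equations (A4) and (A5) then show that $\Sigma$ is continuous at $q=0$. By scaling and analyticity in $b$, $\Sigma(0,b)=B(-b)^{2s}$. This proves Eq. (17).

## Appendix B: The kernel $H_0$

The two-term form of Eq. (5) is suggested by that of the kernels studied in Ref. [18]. A direct proof follows.

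By analyticity, it is enough to take generic indices with $|\mathrm{Re}\,\nu|+|\mathrm{Re}\,\nu'|<1$. The quantity to be computed is then

$$
\Big(\phi_\nu,\frac\omega{\omega-\tau}\phi_{\nu'}\Big)=\int_1^\infty\frac{d\omega}{z}\,\frac{(z\omega\phi_\nu)(z\omega\phi_{\nu'})}{\omega-\tau}. \tag{B1}
$$

The standard Hankel transform of $K_\nu$ and Euler's transformation give

$$
z\omega\phi_\nu\propto z^{\ell+1}\,{}_2F_1\Big(\frac{\ell+1-\nu}2,\frac{\ell+1+\nu}2;\ell+\frac32;-z^2\Big).
$$

This is proportional to $\varphi_\nu(\xi)$ at $\sin\xi=\omega$. Thus (B1) is a Cauchy integral with a density proportional to $\varphi_\nu\varphi_{\nu'}/\cos\xi$.

Let $\varepsilon=(-1)^{\ell+1}$. From Eq. (3),

$$
\varphi_\nu(\pi-\xi)=\varepsilon\varphi_\nu(\xi),\qquad\varphi_\nu(\xi+\pi)+\varphi_\nu(\xi-\pi)=2x\,\varphi_\nu(\xi).
$$

Write $\varphi^\pm=\varphi_\nu(\pm\xi)$, and consider the two cuts of $\xi=\arcsin\tau$.

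- Crossing the cut $\tau<-1$ replaces $\xi$ by $-\pi-\xi$. Then $\varphi^-\to\varepsilon\varphi^-$ and $\varphi^+\to2x\varphi^--\varepsilon\varphi^+$. The numerator of Eq. (5) and $\cos\xi$ both change sign, so there is no discontinuity.
- Crossing the cut $\tau>1$ replaces $\xi$ by $\pi-\xi$. Then $\varphi^+\to\varepsilon\varphi^+$ and $\varphi^-\to2x\varphi^+-\varepsilon\varphi^-$. Equation (5) changes by $-2\varepsilon\varphi_\nu(\xi)\varphi_{\nu'}(\xi)/\cos\xi$.

Expression (5) is bounded near $\tau=\pm1$ and vanishes as $|\tau|\to\infty$. By Cauchy's formula, it is a constant multiple of (B1). Both equal $1/(x+x')$ at $\tau=0$, so they coincide.

## Appendix C: The three-particle threshold

The method is that of the zero-energy Efimov problem [10–12]. For $-1<\mathrm{Re}\,\nu<0$, define

$$
\ln W(\nu)=\frac12\int_{-\infty}^\infty\ln\lambda(i\mu)\,\cot[\pi(\nu-i\mu)]\,d\mu=\int_0^\infty\frac{\sin(2\pi\nu)\ln\lambda(i\mu)\,d\mu}{\cosh2\pi\mu-\cos2\pi\nu}.
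$$

Plemelj's formula gives $W(\nu-1)=\lambda(\nu)W(\nu)$, and one also has $W(\nu)W(-1-\nu)=1$. The first relation continues $W$ analytically to $-\ell-2<\mathrm{Re}\,\nu<s$. The continued function is bounded at large $|\mathrm{Im}\,\nu|$. It has a zero at $\nu=-s-1$ and a simple pole at $\nu=s$.

Consider

$$
f(k)=-\frac1{2\pi i}\int_{\mathrm{Re}\,\nu=-s-\delta}\frac{W(\nu)}{W(-s)}\,\frac{\pi\,k^{-\nu}}{\sin\pi(\nu+s)}\,d\nu .
$$

The contour can be moved one unit to the left, because the zero of $W$ cancels the pole at $-s-1$. This gives $(1-\mathcal K_0)f=-f/k$, which is Eq. (1) at $q=0$ and $b=-1$.

Moving the contour to the right gives the expansion (2). The pole at $\nu=s$ contributes

$$
\frac{\pi\,W(s-1)}{W(-s)\,\lambda'(s)\sin2\pi s}\,k^{-s}.
$$

Equation (18) follows from $1/W(-s)=W(s-1)=W(\sigma-1)/\prod_{n=1}^N\lambda(s-n)$.

## Appendix D: Proof of Eq. (22)

All the constants below are uniform on $\Omega$ and for $\alpha$ near $\alpha_c$.

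**1. Bounds.** In Eq. (21), use Rodrigues' formula and integrate by parts $\ell$ times in $u$. Each integration brings a factor $kk'$. The denominator is at least $(k_>+q)^2/C$, and $\chi(p)=1+O(p^2)$. For $q\le1$, this gives

$$
\begin{aligned}
|\partial_{q^2}^n\mathcal K_q^{\rm ref}|&\le C(k_>+q)^{-2n}(k_</k_>)^{\ell+1},\\
|\partial_{q^2}^n(\mathcal K^{\rm ref}_q-\mathcal K_q)|&\le C(k_>+q)^{2\delta-2n}(k_</k_>)^{\ell+1}.
\end{aligned} \tag{D1}
$$

The kernel $\mathcal K^{\rm ref}_q$ and its derivatives also decrease rapidly with $k_>$, because $p_1^2+p_2^2\ge k_>^2/C$. From $|\chi^2-1|\le C\min(1,p^{2\delta})$, one gets

$$
|\partial_{q^2}^n[D(\omega)-\omega]|\le C\omega^{1-2n}\min(1,\omega^{2\delta}). \tag{D2}
$$

The expansion $\mathcal M=\sum_n\kappa^n\mathcal M_n$ therefore obeys Eq. (A2). The difference $\mathcal M_n-T_n$ carries an additional factor $k_>^{2\delta}$, or $k^{2\delta}$ for the diagonal part.

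On $\Omega$ one has $D(\omega)-b\ge\min(1,k+\kappa)/C$. Write $\mathcal M=k^{-1}[D(\omega)-b]\,(1-\mathcal B_\kappa)$.

**2. Zero-energy expansion.** As in Appendix A, $\mathcal B_0$ is a contraction plus a compact operator on $\mathcal X_\gamma$, for $|\gamma|<s$. A null vector $f$ of $\mathcal M_0$ satisfies $T_0f=(T_0-\mathcal M_0)f$. It is thus $O(k^s)$ at the origin by Eq. (A1), and it decreases rapidly at infinity.

At $\alpha_c$, pairing $\mathcal M_0f=0$ with $f_0$ gives $\langle v,f\rangle=0$. Then $T^{\rm ref}f=0$, so $f$ is a multiple of $f_0$, and $f=0$. Hence $1-\mathcal B_0$ is invertible at $\alpha_c$, and by continuity for nearby $\alpha$.

Set $f_0=\mathcal M_0^{-1}v$, which agrees with the previous definition at $\alpha_c$. For $1\le j\le J$, set

$$
f_j=-\mathcal M_0^{-1}\sum_{n=1}^j\mathcal M_nf_{j-n}\ \in\ \mathcal X_{s-j}.
$$

This is well defined because $|s-j|<s$. All the $f_j$ decrease rapidly at infinity, and

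$$
f_j=c\,d_jk^{s-j}+O(k^{s-j+\delta}). \tag{D3}
$$

For $j=0$, this is the second line of Eq. (A1). For $j\ge1$, it follows by induction. Indeed, step 1 and the recursion for the $d_j$ give $T_0(f_j-c\,d_jk^{s-j})\in\mathcal X_{s-j+\delta}$, and the first line of Eq. (A1) applies.

**3. Uniform invertibility.** Fix $\gamma$ with $\max(0,s-1)<\gamma<s$. For $\kappa>0$, the operator $\mathcal B_\kappa$ is compact on $\mathcal X_\gamma$. It is therefore enough to bound $1-\mathcal B_\kappa$ from below.

Suppose that no uniform bound exists. There are then sequences $\kappa_n\to0$ and $\alpha_n\to\alpha_c$, converging directions in $\Omega$, and unit vectors $e_n$ with $(1-\mathcal B_{\kappa_n})e_n\to0$. Choose $k_n$ such that $k_n^{-\gamma}|\mathcal B_{\kappa_n}e_n(k_n)|\to1$.

The weighted row sum $\int|\mathcal B_\kappa(k,k')|\,(k'/k)^\gamma dk'/k'$ tends to zero when $k/\kappa\to0$ or $k\to\infty$. It tends to $1-\lambda(\gamma)<1$ when $\kappa\ll k\ll1$. Along a subsequence, either $k_n$ or $k_n/\kappa_n$ must therefore converge in $(0,\infty)$.

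By Eq. (D1), the functions $\mathcal B_{\kappa_n}e_n$ are equicontinuous on compact sets, after a rescaling by $\kappa_n$ in the second case. Dominated convergence gives a nonzero limit in $\mathcal X_\gamma$. In the first case, this limit is a null vector of $\mathcal M_0$, which contradicts step 2. In the second case, it solves Eq. (1) in a direction of $\Omega$, which contradicts Appendix A.

**4. Scaling limit.** Let $f^{\rm ref}=\mathcal M^{-1}v$. Then

$$
f^{\rm ref}-f_0=-(1-\mathcal B_\kappa)^{-1}\,\frac{k}{D(\omega)-b}\,(\mathcal M-\mathcal M_0)f_0 .
$$

The function on which the inverse acts is bounded by $C\kappa k^s/(k+\kappa)\le C\kappa^{s-\gamma}k^\gamma$. Step 3 gives

$$
|f^{\rm ref}-f_0|\le C\kappa^{s-\gamma}k^\gamma. \tag{D4}
$$

The functions $\kappa^{-s}f^{\rm ref}(\kappa z)$ are thus bounded by $C(z^s+z^\gamma)$ and are equicontinuous on compact sets. Any limit point solves Eq. (1) with $\kappa=1$ and differs from $cz^s$ by an element of $\mathcal X_\gamma$. By the uniqueness in Eq. (A3), it equals $c\,f(z)$.

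**5. Green's identity.** Set

$$
\tilde f^{\rm ref}=\Theta(k-\kappa)\sum_{j\le J}\kappa^jf_j,\qquad Y=v-\mathcal M\tilde f^{\rm ref}.
$$

The symmetry of $\mathcal M$ gives the exact relation

$$
F=1-\sum_{j\le J}\kappa^j\langle v,f_j\rangle-\langle f^{\rm ref},Y\rangle .
$$

Each $\kappa^j\langle v,f_j\rangle$ is a polynomial in $b$ and $q^2$, homogeneous of degree $j$ in $\kappa$. These terms form the sum in Eq. (22). The expressions for $F_{10}$ and $F_{01}$ follow from $\langle v,\mathcal M_0^{-1}w\rangle=\langle f_0,w\rangle$.

The estimate leading to Eq. (A4) uses only Eq. (A2) and the cancellation of the orders up to $J$. It therefore applies to $Y$:

$$
|Y(\kappa z)|\le C\kappa^s\min(z^{\ell+1},z^{-s-2\delta}).
$$

By Eqs. (D1)–(D3), $\kappa^{-s}Y(\kappa z)$ tends to $-c\,T\tilde f(z)$, evaluated at $\kappa=1$. Together with step 4, dominated convergence gives

$$
-\kappa^{-2s}\langle f^{\rm ref},Y\rangle\ \longrightarrow\ c^2\langle f,T\tilde f\rangle .
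$$

By Eq. (A5), this is the term $\mathcal C\,\Sigma$ of Eq. (22). The argument applies to every sequence of converging directions in $\Omega$, and $\Sigma$ is continuous on $\Omega$. The remainder is therefore uniform, which completes the proof.
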